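\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{subsection}

\newcommand{\newsection}{\par\medskip\noindent\refstepcounter{subsection}%
  {\large\bfseries\thesubsection\ }}
\newcommand{\head}[1]{\par\medskip\noindent{\large\bfseries #1:\ }}
\newcommand{\Proof}{\par\medskip\noindent\underline{Proof:}\quad}
\newcommand{\QED}{\hfill$\Box$\par}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FZ}{\mathcal{Z}}
\newcommand{\FW}{\mathcal{W}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\tmatrix}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\begin{center}
{\LARGE A short proof that dressed cylinders\\[1mm]
with periodic metric are of finite type}

\vskip6mm
Claude. Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Surfaces of finite type are the surfaces of constant mean curvature (CMC) in
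$\R^3$ which can be described by finite dimensional integrable systems. Pinkall
and Sterling~\cite{PS} proved that all CMC-tori belong to this class, and
Bobenko~\cite{Bo} expressed the tori by theta functions.

In the loop group description of CMC-surfaces~\cite{DPW}, the surfaces of finite
type arise from the standard cylinder by $r$-dressing~\cite{DW,BP}. Membership in
this dressing orbit does not by itself imply finite type, and neither does a
single period of the metric. Dorfmeister and Haak~\cite{DH} discovered that the
two conditions together do. In this paper we give a short and elementary proof of
their theorem.

\newsection\label{main}
We begin with the statement. Dressing and finite type are defined in
Sections~\ref{dressing} and~\ref{flows}, in the same way as in~\cite{DH}.

\head{Definition}
A conformal CMC-immersion $\Psi:\C\to\R^3$ has {\em periodic metric} if its
induced metric is invariant under a translation $z\mapsto z+q$ with $q\neq0$.

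\head{Remark}
In \cite{DH} it is required that $\Psi(z+q)=T(\Psi(z))$ for a proper Euclidean
motion $T$. This clearly implies the condition above.

\head{Theorem}(\cite[Theorem~4.9]{DH}) {\em Let $0<r<1$, and let $\Psi$ be
obtained from the standard cylinder by $r$-dressing. If $\Psi$ has periodic
metric, then $\Psi$ is of finite type.}

\medskip\noindent
The proof in \cite{DH} studies the trace free part of the monodromy $\chi$,
scaled to have the eigenvalues $\pm1$. This scaling involves a square root. It
leads to two hyperelliptic curves, on which the required flows are constructed.
We scale by a matrix entry instead. The matrix
\[
R=\frac{\chi-\chi^{-1}}{(\chi-\chi^{-1})_{12}}
\]
turns out to be a rational function of the spectral parameter, and the theorem
follows by clearing its denominator. No curve is needed. The only tools are the
Iwasawa decomposition and Sym's formula, which enter the definition of the
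dressing orbit, and elementary function theory.

Chapter~\ref{orbit} fixes the definitions and derives the standard properties of
extended frames. The theorem is proved in Chapter~\ref{proof}. In
Chapter~\ref{killing} we write down a polynomial Killing field, so that the
conclusion is also obtained directly for the other usual definition of finite
type. There we also compare the argument with earlier work and say which of its
steps come from~\cite{DH}.

\section{The dressing orbit of the cylinder}\label{orbit}

\newsection\label{loops}
Fix $0<r<1$. Let $D=\{|\lambda|<r\}$, let $C_r$ be its boundary, and let
$\C^\ast=\C\setminus\{0\}$. A $2\times2$ matrix function of $\lambda$ is {\em
twisted} if its diagonal entries are even and its off-diagonal entries are odd.
For matrix functions and scalar functions we put
\[
g^\ast(\lambda)=\overline{g(1/\bar\lambda)}^{\,\top}.
\]
This operation preserves twisting and exchanges the points $\lambda=0$ and
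$\lambda=\infty$.

By a {\em loop} we mean a twisted map $C_r\to\mathbf{SL}(2,\C)$ of Sobolev class
$H^s$, with $s>\frac12$ fixed. A loop is {\em unitary} if it extends
holomorphically to $r<|\lambda|<1/r$ and satisfies $g^\ast=g^{-1}$ there. If a
loop extends holomorphically to $D$, then its value at $\lambda=0$ is diagonal.
We call such a loop {\em positive} if this value has positive diagonal entries.
The positive loops form a group. We quote from~\cite{Mc} (see also
\cite[Section~2.1]{BP}):

\medskip\noindent
{\em Iwasawa decomposition. Every loop is in exactly one way the product $Fp$ of
a unitary loop $F$ and a positive loop $p$. Both factors depend smoothly on the
loop.}

\newsection\label{dressing}
The standard cylinder has the extended frame
\[
F_0(z)=e^{(\lambda^{-1}z-\lambda\bar z)A},\qquad A=\tmatrix0110,\qquad z\in\C.
\]
Its {\em $r$-dressing} by a positive loop $h$ is the unitary factor in the
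Iwasawa decomposition
\begin{equation}\label{dress}
hF_0(z)=F(z)p(z).
\end{equation}
At $z=0$ we have $F=I$. We identify $x\in\R^3$ with $-\frac i2\sum x_j\sigma_j$,
where the $\sigma_j$ are the Pauli matrices. Up to a homothety, the associated
family of CMC-immersions with extended frame $F$ is given by Sym's formula
\begin{equation}\label{sym}
\Psi=\frac14\Big(\frac{\partial F}{\partial\theta}F^{-1}
+\frac i2F\sigma_3F^{-1}\Big),\qquad\lambda=e^{i\theta}.
\end{equation}

\head{Remark}
In \cite{DH}, $h$ may be any loop which extends holomorphically to $D$. Such a
loop is a positive loop multiplied from the left by a constant diagonal unitary
matrix $k$. The factor $k$ replaces $F$ by $kFk^{-1}$ and rotates $\Psi$. This
affects neither the metric nor Definition~\ref{flows} below, so it is no
restriction to take $h$ positive.

\head{Lemma} {\em For every $z$, $F(z)$ extends holomorphically to
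$\lambda\in\C^\ast$. If the metric of $\Psi$ has the period $q$, then
$F(z+q)=F(q)F(z)$ for all $z$.}

\Proof
The formula $F=hF_0p^{-1}$ extends $F$ to $D\setminus\{0\}$, holomorphically
across $C_r$ by Morera's theorem. Then $F=(F^\ast)^{-1}$ extends it to $\C^\ast$.

Define the real function $u$ by $p|_{\lambda=0}=\diag(e^{u/4},e^{-u/4})$. Near
$\lambda=0$ we have
\[
U:=F^{-1}F_z=\lambda^{-1}pAp^{-1}-p_zp^{-1},\qquad
V:=F^{-1}F_{\bar z}=-\lambda pAp^{-1}-p_{\bar z}p^{-1}.
\]
The first formula gives the principal part of $U$ at $0$. Since $F$ is unitary,
$U=-V^\ast$, so the second formula gives the value of $U$ at $\infty$. By
Liouville's theorem,
\begin{equation}\label{U}
U=\lambda^{-1}U_{-1}+U_0,\qquad
U_{-1}=\tmatrix0{e^{u/2}}{e^{-u/2}}0,\qquad U_0=\tfrac14u_z\sigma_3.
\end{equation}
Differentiating \eqref{sym} now yields
$\Psi_z=-\frac i2\lambda^{-1}e^{u/2}F
\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)F^{-1}$,
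so the metric is $e^u|\diff z|^2$. If it has the period $q$, then so have $U$ and
$V$. Hence $F(z+q)F(z)^{-1}$ does not depend on $z$, and its value at $z=0$ is
$F(q)$.
\QED

\newsection\label{flows}
We recall the higher flows from \cite[Section~4]{BP} and
\cite[Sections~4.8, 4.9]{DH}. Let $\FZ$ be the vector space of all $\vartheta A$,
where $\vartheta$ is an odd $H^s$-function on $C_r$ which extends holomorphically
to $D\setminus\{0\}$ and has at most a pole at $0$. Let $\FZ_+$ be the subspace
of elements without pole. These vanish at $0$, because they are odd.

For $\zeta\in\FZ$ let $h\#\zeta$ be the positive factor in the Iwasawa
decomposition of $he^\zeta$, and let $F\#\zeta$ be the $r$-dressing of $F_0$ by
$h\#\zeta$.

\head{Definition}
The flow of $\zeta\in\FZ$ is {\em trivial} if $F\#(t\zeta)=k(t)Fk(t)^{-1}$ for
all $t\in\R$, with diagonal unitary matrices $k(t)$ independent of $z$ and
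$\lambda$. The surface $\Psi$ is of {\em finite type} if the space of those
$\zeta$ whose flow is trivial has finite codimension in $\FZ$.

\section{Periodicity and finite type}\label{proof}

From now on the metric of $\Psi$ has a period $q\neq0$. We put
\[
\chi=F(q),\qquad X=\chi-\chi^{-1},\qquad S=hAh^{-1}=\tmatrix abc{-a}.
\]
The matrix $X$ is holomorphic on $\C^\ast$, twisted and trace free, and
$X^\ast=-X$. The matrix $S$ is holomorphic on $D$. Since $h$ is diagonal at
$\lambda=0$, we have $b(0)c(0)=1$.

\newsection\label{prop}
The first step shows that the essential singularity of $X$ at $0$ lies in a
scalar factor.

\head{Lemma} {\em On $D\setminus\{0\}$ we have $X=\beta S$ with a holomorphic
function $\beta\not\equiv0$.}

\Proof
Put $E=F_0(q)$ and $w=p(q)^{-1}h$. By \eqref{dress}, $\chi=hEwh^{-1}$ and
$F(2q)=hE^2p(2q)^{-1}$. Thus the relation $F(2q)=\chi^2$ from
Lemma~\ref{dressing} reads
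\[
E^{-1}wE=p(2q)^{-1}p(q).
\]
So both $w$ and $E^{-1}wE$ are holomorphic on $D$. Choose a constant basis in
which $A=\diag(1,-1)$. Then $E=\diag(\varepsilon,\varepsilon^{-1})$ with
$\varepsilon=e^{q/\lambda-\bar q\lambda}$, and conjugation by $E$ multiplies the
off-diagonal entries of $w$ by $\varepsilon^{\pm2}$. As $\varepsilon^2$ is not
meromorphic at $0$, these entries vanish identically. Hence $w=\diag(v,v^{-1})$
in this basis, and $X=\beta S$ with $\beta=\varepsilon v-(\varepsilon v)^{-1}$.
Finally, $\beta\equiv0$ would make $\varepsilon^2=v^{-2}$ holomorphic at $0$.
\QED

\newsection\label{rational}
Division by an entry of $X$ removes the factor $\beta$.

\head{Proposition} {\em The matrix $R=X/X_{12}$ is rational. Moreover, there is a
twisted, trace free matrix polynomial $K$ in $\lambda^{-1}$ such that
\begin{equation}\label{K}
h^{-1}Kh=\phi A\in\FZ,\qquad h^{-1}K^\ast h=\psi A\in\FZ_+,
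\end{equation}
where $\phi$ has a pole of order $2m+1$ at $0$ for some $m\geq0$.}

\Proof
By Lemma~\ref{prop}, $X_{12}=\beta b\not\equiv0$, so $R$ is meromorphic on
$\C^\ast$. From $X^\ast=-X$ we get $R^\ast=X/X_{21}$. Therefore, on
$D\setminus\{0\}$,
\begin{equation}\label{R}
R=S/b,\qquad R^\ast=S/c.
\end{equation}
The first equation shows that $R$ is holomorphic at $0$, and the second that $R$
is holomorphic at $\infty$. Hence $R$ is rational.

Since $X_{12}$ is odd, $\lambda^{-1}R$ is twisted. So we can list the poles of
$R$, repeated according to their orders, as $\pm\lambda_1,\ldots,\pm\lambda_m$.
Put
\[
K=PR,\qquad P=\lambda^{-1}\prod_{j=1}^m(\lambda^{-2}-\lambda_j^{-2}).
\]
Then $K$ is twisted and trace free, and its only pole on the Riemann sphere is at
$0$. Thus $K$ is a polynomial in $\lambda^{-1}$, and $K^\ast$ is a polynomial in
$\lambda$. It follows that $h^{-1}Kh$ and $h^{-1}K^\ast h$ are twisted, of class
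$H^s$ on $C_r$, and holomorphic on $D$, except for a pole of the first at $0$. By
\eqref{R} they equal $\phi A$ and $\psi A$, with $\phi=P/b$ and $\psi=P^\ast/c$.
The order of the pole of $\phi$ is $2m+1$, because $b(0)\neq0$.
\QED

\newsection\label{trivial}
Theorem~\ref{main} is contained in the following more precise statement.

\head{Theorem} {\em The subspace $\FW=\C[\lambda^{-2}]\,\phi A+\FZ_+$ has complex
codimension $m$ in $\FZ$, and $F\#(t\zeta)=F$ for all $\zeta\in\FW$ and
$t\in\R$.}

\Proof
The functions $\lambda^{-2j}\phi$, $j\geq0$, have poles of the orders
$2m+1,2m+3,\ldots$ at $0$. Hence the $m$ elements $\lambda^{1-2j}A$,
$1\leq j\leq m$, form a basis of a complement of $\FW$.

Let $\zeta=f\phi A+\zeta_+$ with $f\in\C[\lambda^{-2}]$ and $\zeta_+\in\FZ_+$,
and put
\[
\xi=fK-f^\ast K^\ast,\qquad\eta=f^\ast\psi A+\zeta_+.
\]
The Laurent polynomial $\xi$ is twisted and trace free with $\xi^\ast=-\xi$, so
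$e^{t\xi}$ is a unitary loop. Since $f^\ast\in\C[\lambda^2]$, we have
$\eta\in\FZ_+$, so $e^{t\eta}$ is a positive loop. By \eqref{K},
$\zeta=h^{-1}\xi h+\eta$, and both summands are scalar multiples of $A$. They
commute with each other and with $F_0$. Therefore
\[
he^{t\zeta}=e^{t\xi}\cdot he^{t\eta}\qquad\text{and}\qquad
(he^{t\eta})F_0=F\cdot pe^{t\eta}.
\]
Both right hand sides are Iwasawa decompositions. The first gives
$h\#(t\zeta)=he^{t\eta}$, and the second then gives $F\#(t\zeta)=F$.
\QED

\section{Polynomial Killing fields and further remarks}\label{killing}

\newsection\label{pkf}
Finite type is often defined by the existence of a polynomial Killing field whose
lowest coefficients determine the connection form, see \cite[Section~1.3]{BP}.
The matrix $K$ provides such a field, without any appeal to the equivalence of
the two definitions.

\head{Corollary} {\em Let $n=2m+1$ and $Y=b(0)\,F^{-1}(K-K^\ast)F$. Then
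$Y=\sum_{j=-n}^nY_j(z)\lambda^j$ is a twisted Laurent polynomial, and
\[
Y^\ast=-Y,\qquad\diff Y=[Y,F^{-1}\diff F],\qquad
F^{-1}F_z=\lambda^{-1}Y_{-n}+\tfrac12Y_{1-n}.
\]}

\Proof
Since $h$ is positive, $b(0)>0$. By its definition, $Y$ is thus twisted and
holomorphic on $\C^\ast$, and it satisfies the first two equations. By
\eqref{dress}, $F^{-1}SF=pAp^{-1}$. Hence, near $\lambda=0$,
\[
Y=b(0)(\phi-\psi)\,pAp^{-1}=\lambda^{-n}U_{-1}+O(\lambda^{1-n}).
\]
Together with $Y^\ast=-Y$ this shows that $Y$ is a Laurent polynomial of the
stated form, with $Y_{-n}=U_{-1}$. The coefficient of $\lambda^{-n}$ in
$Y_z=[Y,U]$ is
\[
(U_{-1})_z=[U_{-1},U_0]+[Y_{1-n},U_{-1}],
\]
while \eqref{U} gives $(U_{-1})_z=[U_0,U_{-1}]$. So $Y_{1-n}-2U_0$ commutes with
$U_{-1}$. Being diagonal and trace free, it vanishes.
\QED

\newsection\label{bound}
The rational functions from which the analysis in \cite{DH} starts can be read
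off from $R$. Since $\det S=-1$, \eqref{R} gives
\[
b^2=-1/\det R,\qquad a^2=b^2R_{11}^2,\qquad c^2=b^2R_{21}^2=(b^2)^\ast.
\]
So $a^2$, $b^2$ and $c^2$ are rational, and they are finite at $0$ and $\infty$.

\head{Remark}
Let $Q\neq0$ be a polynomial in $\lambda^2$, of least degree $\kappa$, such that
$Q^2a^2$, $Q^2b^2$ and $Q^2c^2$ have no poles in $\C^\ast$. The proof in
\cite{DH} produces trivial flows for all but $\kappa+g$ of the odd pole orders,
where $g$ is the genus of the curve in \cite[Section~4.1]{DH}.
Theorem~\ref{trivial} is at least as strong, because $m\leq\kappa$. Indeed,
$Q^2b^2$ is a nonzero polynomial in $\lambda$ of degree at most $4\kappa$, and
none of the functions $Q^2b^2R_{ij}^2$ has a pole in $\C^\ast$. A pole of $R$ of
order $l$ is therefore a zero of $Q^2b^2$ of order at least $2l$. Summing over
the poles gives $4m\leq4\kappa$.

\newsection\label{compare}
We close by comparing the proof with earlier work.

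Its first and last steps go back to Dorfmeister and Haak. Lemma~\ref{prop} is a
condensed form of \cite[Sections~3.2--3.4]{DH}, including the use of the
essential singularity. Recognizing a trivial flow by moving a unitary exponential
to the left of $h$ is the final step of their proof. They also use the reflection
in the unit circle to show that $a^2$, $b^2$ and $c^2$ are rational
\cite[Section~3.5]{DH}, and quotients of entries of $X$ serve them to pass from
their curves back to the $\lambda$-plane.

The simplification consists in applying the reflection argument to the quotient
$R$ itself. Proposition~\ref{rational} then replaces the analysis of $a$, $b$,
$c$ and $\beta$ in \cite[Sections~3.5, 3.7]{DH}, the two hyperelliptic curves
with their involutions and function fields in \cite[Sections~4.1--4.6]{DH}, and
the construction of meromorphic functions with prescribed poles in
\cite[Section~4.9]{DH}. In \cite{DH} the curves have a second use, the
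algebro-geometric description of periodic surfaces and tori, which we do not
treat here.

A different route is outlined in \cite[Remark~4.9]{DH}. By means of a direct
limit of loop groups, a double construction and a real reduction, it reduces the
theorem to a general result of Haak, Schmidt and Schrader~\cite{HSS}. As reported
in \cite[Section~2]{Sch}, these authors show that the formal diagonalization of a
periodic Lax operator converges only for algebro-geometric potentials. This is
the principle behind Theorem~\ref{main}, with $p$ in the role of the convergent
diagonalization. Also related is the criterion in \cite[Section~2]{KS}, by which
a periodic solution of the $\sinh$-Gordon equation is of finite type exactly if
its monodromy is semisimple for all but finitely many $\lambda\in\C^\ast$. It is
obtained there from the theory of spectral curves. Neither result is used above.

\end{document}
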